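# Two distinct eigenstate transitions and ballistic transport in a 3D Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-size numerics indicate that the self-dual 3D Aubry-André model has two critical points, $W_c$ and $1/W_c$, with a phase between them that is delocalized in both real and dual momentum space. We prove this splitting in the infinite lattice for a two-parameter family of symmetric frequency matrices. For all rationally independent frequencies we obtain $W_c\ge\sqrt5\approx2.236$, and for almost all of them $W_c$ is finite. Throughout $1/\sqrt5<W<\sqrt5$, a positive fraction of the states is delocalized in both spaces. For Diophantine frequencies, there is an open interval around $W=1$ in which neither space has any localized state. Finally, at each $W<\sqrt5$ and for almost all frequencies, the real-space dynamical exponent is $z=1$. The bound on $W_c$ follows from sum rules at the reflection-symmetric phases of a two-frequency chain. Our family does not contain the particular matrix used in the numerical studies.

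## I. Introduction

Whether a particle in an aperiodic potential is localized depends strongly on the dimension of the lattice [1,2]. For quasiperiodic potentials, the reference case is the 1D Aubry-André model [3]. A Fourier transform maps the potential strength $W$ to $1/W$, and the only transition occurs at the self-dual point $W=1$ [4].

Devakul and Huse [5] introduced a self-dual 3D model, specified by a symmetric frequency matrix $B$. They found numerically that the transition splits in two, and Refs. [6,7] refined this picture. Recently, Das, Vidmar, and Hopjan [8] studied approximants that preserve the duality, with linear sizes up to 40. They located real-space localization at $W_c\approx2.18$–$2.21$ and momentum-space localization at $1/W_c$, and they characterized the critical spectra and dynamics. Related work concerns partially extended states in 2D [9] and exact mobility edges in quasiperiodic networks [10].

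To our knowledge, the inequality $W_c>1$ has not been proved for any Diophantine choice of frequencies in this model. Duality cannot give it, because a diagonal $B$ yields three independent Aubry-André chains and $W_c=1$. For the matrices considered below, Herman's bound [11] and Delyon's duality argument [12] give only $W_c\ge1$.

Here we prove that the two critical points are distinct for the matrices in Eq. (2). Table I summarizes the results.

| Potential strength | Real space | Dual momentum space |
|---|---|---|
| $W<1/W_c$ | no localized states | localized |
| $1/\sqrt5<W<\sqrt5$ | delocalized part, $z=1$ | delocalized part, $z=1$ |
| $1/W_1<W<W_1$ | no localized states | no localized states |
| $W>W_c$ | localized | no localized states |

*Table I. Phases for typical frequencies, with $\sqrt5\le W_c<\infty$ and $W_1>1$. Theorems 1–3 give the precise statements.*

The use of even and odd states to obtain spectral sum rules goes back to Thouless [13] and to Avron, van Mouche, and Simon [14]; see Ref. [15] for a recent extension. Those works treat a single cosine. We combine their idea with the trace formulas of Gesztesy and Simon [16] and with the winding numbers of gaps [17]. The new ingredients are an inequality that extends the sum rule to two frequencies, and a proof that Herman's bound is strict at the self-dual point.

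Section II defines the model and its symmetries. In Sec. III we establish the two transitions and the intermediate phase. Section IV treats wave-packet transport, and Sec. V gives conclusions and limitations. Two longer estimates are proved in the appendices. No numerical input is used.

## II. Model and symmetries

### A. Infinite-size system

We consider one particle on the cubic lattice,

$$
H_\phi(W)=\sum_{\vec l}\sum_{i=1}^3\Big[c^\dagger_{\vec l+\vec u_i}c_{\vec l}+{\rm H.c.}+2W\cos\big(2\pi(B\vec l)_i+\phi_i\big)\,c^\dagger_{\vec l}c_{\vec l}\Big],\tag{1}
$$

with $W>0$ and symmetric $B$, as in Refs. [5,8]. In the dual momentum lattice, the Hamiltonian is $H^{\rm D}_\phi(W)=WH_\phi(1/W)$.

A *localized state* is a normalizable eigenstate, and *delocalized* refers to continuous spectrum. We define $W_c$ as the infimum of those $W_0$ for which $H_\phi(W)$ has pure point spectrum for almost every $(W,\phi)$ with $W>W_0$. Thus $W_c$ marks the localization of the last states. By duality, the corresponding point in momentum space is $1/W_c$.

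### B. $B$-matrix choice

We take

$$
B=\begin{pmatrix}0&a&b\\ a&0&0\\ b&0&0\end{pmatrix},\qquad \omega=(a,b),\tag{2}
$$

where $1,a,b$ are rationally independent. The points $B\vec l$ are then dense in the three-torus, and the potential has no period in any lattice direction. We call $\omega$ Diophantine if ${\rm dist}(k\cdot\omega,\mathbb Z)\ge c|k|^{-A}$ for some $c,A>0$ and all nonzero $k\in\mathbb Z^2$. Almost every $\omega$ has this property.

The Hamiltonian is a sum of two commuting terms,

$$
H_\phi(W)=h_{(\phi_2,\phi_3)}(W)\otimes1+1\otimes g_{\phi_1}(W).\tag{3}
$$

The first is a chain along $l_1$,

$$
[h_\theta(w)u]_n=u_{n+1}+u_{n-1}+v_nu_n,\qquad v_n=2w\big[\cos(\theta_1+2\pi na)+\cos(\theta_2+2\pi nb)\big].\tag{4}
$$

The second, $g_\varphi(W)$, acts on the square lattice $\vec n=(l_2,l_3)$. It has unit hopping and the potential $2W\cos(\varphi+2\pi\omega\cdot\vec n)$.

### C. Dual transform

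For a state $\Psi(\vec n,\varphi)$ of the plane, define

$$
(\mathcal U\Psi)(\theta,m)=\int\frac{d\varphi}{2\pi}\,e^{im\varphi}\sum_{\vec n}e^{i\vec n\cdot(\theta+2\pi m\omega)}\,\Psi(\vec n,\varphi).\tag{5}
$$

This is the unitary form of Aubry duality [18]. Substitution shows that it maps the family $g(W)$ to $Wh(1/W)$, the state $|0\rangle$ to $|0\rangle$, and the coordinate $n_j$ to $-i\partial_{\theta_j}$. Hence $g(W)$ and $Wh(1/W)$ have the same spectrum and density of states, and their spectra do not depend on the phases.

Applying $\mathcal U^{-1}$ to the first factor in Eq. (3) and $\mathcal U$ to the second gives $H^{\rm D}$. The dual transform therefore exchanges the chain and the plane.

### D. Lyapunov exponent of the chain

Let $\Sigma$, $\rho$, and $\gamma(E)$ be the spectrum, the density-of-states measure, and the Lyapunov exponent of $h(w)$. The support of $\rho$ is $\Sigma$, and $\Sigma\subset[-M,M]$ with $M=2+4w$. We split $\Sigma$ into

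$$
Z=\{E:\gamma(E)=0\},\qquad Y=\Sigma\setminus Z,
$$

and write $|\cdot|$ for Lebesgue measure. We use the following known results.

- **(F1)** $\gamma\ge\ln w$ [11]. The function $\gamma$ is positive outside $\Sigma$, and it is continuous in $E$ for every $\omega$ [19].
- **(F2)** For every $\theta$, the chain is reflectionless on $Z$. That is, for almost every $E\in Z$, the Weyl solutions at $+\infty$ and $-\infty$, evaluated at $E+i0$, are linearly independent and complex conjugate up to a factor. Kotani theory gives this for almost every $\theta$ [20]. The property survives limits of potentials [21], so it holds for all $\theta$.
- **(F3)** Fix $w$. For almost every $\omega$ and $\theta$, the spectrum of $h_\theta$ in $\{\gamma>0\}$ is pure point, with exponentially decaying eigenstates [22,23].
- **(F4)** For Diophantine $\omega$ and $W>W_0(\omega)$, the operator $g_\varphi(W)$ has pure point spectrum for almost every $\varphi$ (Theorem 3.4 of Ref. [24]; see also Ref. [25]).
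- **(F5)** Let $\omega$ be Diophantine and let $\gamma>0$ on a compact interval $I$. Then $\rho(J)\le C\exp(-|\ln|J||^{\kappa})$ for all short intervals $J\subset I$, with some $\kappa>0$ [26].

### E. Reflection symmetry

The potential in Eq. (4) is even in $\theta$. Each $s\in\{0,1\}^2$ therefore gives two symmetric chains:

$$
\theta=\pi s:\quad v_{-n}=v_n,\qquad\qquad \theta=\pi s-\pi\omega:\quad v_{1-n}=v_n .\tag{6}
$$

We call these the site-symmetric and the bond-symmetric phases. At the site-symmetric phases,

$$
v_0=2w\big[(-1)^{s_1}+(-1)^{s_2}\big].\tag{7}
$$

## III. Detection of the eigenstate transitions

### A. Criterion for delocalization

A positive Lyapunov exponent in the chain excludes localization in the plane. The argument is essentially Delyon's [12].

**Lemma 1.** *If the chain $h(1/W)$ has $\gamma(E)>0$, then $WE$ is not an eigenvalue of $g_\varphi(W)$ for any $\varphi$.*

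*Proof.* Suppose that $\psi$ is a normalized eigenstate, and set $f(\theta)=\sum_{\vec n}\psi_{\vec n}e^{i\vec n\cdot\theta}$. For almost every $\theta$, the sequence $u_m=e^{im\varphi}f(\theta+2\pi m\omega)$ solves $h_\theta(1/W)u=Eu$. The ergodic theorem gives $N^{-1}\sum_{m=1}^N|u_m|^2\to1$. By the Oseledets theorem, however, for almost every $\theta$ each nonzero solution grows or decays exponentially as $m\to+\infty$. This is a contradiction. ∎

It remains to find spectrum with $\gamma>0$ at couplings $w<1$, where Herman's bound gives no information.

### B. Sum rules at the symmetric phases

For ${\rm Im}\,\lambda>0$, let $u$ be the solution of $hu=\lambda u$ that decays at $+\infty$. The half-line Green's function $m=-u_1/u_0$ maps the upper half-plane into itself, and $m=-1/\lambda+O(\lambda^{-2})$. At the site-symmetric and the bond-symmetric phases, respectively, define

$$
G_s(\lambda)=\langle0|(h-\lambda)^{-1}|0\rangle=\frac{u_0}{u_1-u_{-1}},\qquad K_s(\lambda)=\frac{1+m}{1-m}=\frac{u_0-u_1}{u_0+u_1}.\tag{8}
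$$

Both functions map the upper half-plane into itself. For almost every real $E$, we may thus define

$$
\xi_s(E)=1-\frac2\pi\arg G_s(E+i0)\in[-1,1],\qquad \eta_s(E)=\frac2\pi\arg K_s(E+i0)\in[0,2].
$$

The exponential representations of $G_s$ and $K_s$ [16] read

$$
\ln(-\lambda G_s)=-\frac12\int_{-M}^{M}\frac{{\rm sgn}E+\xi_s(E)}{E-\lambda}\,dE,\qquad \ln K_s=\frac12\int\frac{\eta_s(E)}{E-\lambda}\,dE .
$$

Since $\langle0|h|0\rangle=v_0$ and $\langle0|h^2|0\rangle=v_0^2+2$, we also have

$$
\ln(-\lambda G_s)=\frac{v_0}{\lambda}+\frac{v_0^2+4}{2\lambda^2}+\dots,\qquad \ln K_s=-\frac2\lambda+\dots .
$$

Comparing coefficients gives three sum rules,

$$
\int_{-M}^M\xi_s\,dE=2v_0,\qquad \int_{-M}^ME\,\xi_s\,dE=v_0^2+4-M^2,\qquad \int\eta_s\,dE=4.\tag{9}
$$

On $Z$, the integrands are fixed by (F2). At a site-symmetric phase, the Weyl solution at $-\infty$ is $u_{-n}$. Hence $u_{-1}/u_0=\overline{u_1/u_0}$, and $G_s$ is purely imaginary. At a bond-symmetric phase, that solution is $u_{1-n}$. Hence $|u_1|=|u_0|$, and $K_s$ is purely imaginary. Therefore

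$$
\xi_s=0,\qquad\eta_s=1\qquad\text{almost everywhere on }Z.\tag{10}
$$

### C. Parity of the spectral gaps

Outside the spectrum, a single winding vector controls all eight functions $\xi_s$ and $\eta_s$.

**Lemma 2.** *For each real $E\notin\Sigma$, there is a vector $k\in\mathbb Z^2$ such that*

$$
\xi_s(E)=\pm(-1)^{k\cdot s},\qquad \eta_s(E)=1\pm(-1)^{k\cdot s}.\tag{11}
$$

*The two signs may differ, but neither depends on $s$.*

*Proof.* For $E\notin\Sigma$, the real solution decaying at $+\infty$ is unique up to a factor. Its direction depends continuously and periodically on $\theta$ [17,27]. Let $\alpha(\theta)$ be a continuous choice on $\mathbb R^2$ of the angle of the line through $(u_0,u_1-u_{-1})$. Then

$$
\alpha(\theta+2\pi e_j)=\alpha(\theta)+\pi k_j
$$

for some integers $k_1,k_2$.

We have $v_{-n}(\theta)=v_n(-\theta)$. The solution at phase $\theta$ that decays at $-\infty$ is therefore the mirror image of the solution at phase $-\theta$ that decays at $+\infty$. Its angle is $-\alpha(-\theta)$.

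Because $E$ is not an eigenvalue, $\alpha(\theta)+\alpha(-\theta)$ is never a multiple of $\pi$. By continuity, it stays in one interval $(j\pi,(j+1)\pi)$. At $\theta=\pi s$, we have $\alpha(-\theta)=\alpha(\theta)-\pi k\cdot s$, so

$$
\xi_s={\rm sgn}\,G_s={\rm sgn}\sin2\alpha(\pi s)=(-1)^{j+k\cdot s}.
$$

For the bond-symmetric phases, let $\alpha'(\theta)$ be the angle of $(u_0+u_1,u_0-u_1)$ at phase $\theta-\pi\omega$. The reflection $n\to1-n$ again reverses both $\theta$ and the second component. The same argument gives ${\rm sgn}\,K_s=(-1)^{j'+k'\cdot s}$, where $k'$ is the winding vector of $\alpha'$.

The vectors defining $\alpha$ and $\alpha'$ are obtained from $(u_0,u_1)$ by the matrices

$$
\begin{pmatrix}1&0\\ v_0-E&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
$$

Both can be deformed to constant matrices through invertible ones, and a shift of $\theta$ does not change a winding number. Thus $k'=\pm k$. Since $\eta_s=1-{\rm sgn}\,K_s$, Eq. (11) follows. ∎

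### D. Bound on the critical point

The site-symmetric sum rules require gaps whose total width grows with $w$. The bond-symmetric sum rule limits that width independently of $w$. Once the two conflict, the set $Y$ must be nonempty.

**Proposition 1.** *For all rationally independent frequencies and all $w>0$,*

$$
\frac32\,|Y|\ \ge\ |Z|+\frac{4(5w^2-1)}{1+2w}.\tag{12}
$$

*Proof.* For $|E|\le M$, define

$$
\Gamma(E)=\frac14\sum_s\Big[(-1)^{s_1}+(-1)^{s_2}+\frac EM(-1)^{s_1+s_2}\Big]\xi_s(E),\qquad\bar\eta(E)=\frac14\sum_s\eta_s(E).
$$

Equations (7) and (9) give

$$
\int_{-M}^M\Gamma\,dE=8w+\frac{8w^2}{M},\qquad\int_{-M}^M\bar\eta\,dE\le4.\tag{13}
$$

We compare the integrands in four cases.

1. In a gap where $k_1$ and $k_2$ are both even, Lemma 2 gives $\Gamma=0\le\bar\eta$.
2. In any other gap, it gives $|\Gamma|\le1=\bar\eta$.
3. On $Z$, Eq. (10) gives $\Gamma=0$ and $\bar\eta=1$.
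4. On $Y$, we use only $|\xi_s|\le1$ and $\bar\eta\ge0$. The four brackets in $\Gamma$ are $2+E/M$, $-2+E/M$, and twice $-E/M$. Hence $|\Gamma|\le1+|E|/(2M)\le3/2$.

Thus $\Gamma\le\bar\eta-\mathbb 1_Z+\frac32\mathbb 1_Y$ almost everywhere. Integrating and inserting $M=2+4w$ gives Eq. (12). ∎

As a check, the same argument for a single cosine gives $|Y|-|Z|\ge4w-4$. This is an equality for the 1D Aubry-André model, whose spectrum has measure $4|1-w|$.

**Theorem 1.** *Let $B$ be given by Eq. (2).*

*(i) For every $\phi$, the Hamiltonian $H_\phi$ has nonempty continuous spectrum if $W<\sqrt5$. The same holds for $H^{\rm D}_\phi$ if $W>1/\sqrt5$. In particular, $W_c\ge\sqrt5$.*

*(ii) For $1/\sqrt5<W<\sqrt5$, there is an invariant subspace with a positive number of states per site that contains no localized state in either representation.*

*(iii) For almost every $\omega$, we have $W_c<\infty$.*

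*Proof.* If $w>1/\sqrt5$, then $Y$ is nonempty by Eq. (12). Since $\gamma$ is continuous, there is an open interval $I(w)$ that meets $\Sigma$ and on whose closure $\gamma>0$. This interval has $\rho(I(w))>0$.

Let $W<\sqrt5$. The spectral projection $Q$ of $g_\varphi(W)$ onto $WI(1/W)$ is nonzero for every $\varphi$. By Lemma 1, $g_\varphi$ has no eigenstate in its range. The spectral measure of $H_\phi$ in a product state is the convolution of the two spectral measures, and it has no atoms if one factor has none. Hence $H_\phi$ has purely continuous spectrum on the range of $1\otimes Q$. Together with duality, this proves (i).

For (ii), let $Q'$ be the spectral projection of $h(W)$ onto $I(W)$. The projection $Q'\otimes Q$ commutes with $H_\phi$. Its trace per site is the product of the weights of $I(W)$ and $I(1/W)$, which is positive. In real space, the factor $Q$ excludes localized states. In the dual space, $Q'$ becomes the spectral projection of $Wg(1/W)$ onto $I(W)$, and Lemma 1 excludes them again.

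For (iii), the chain has $\gamma>0$ at all energies when $W>1$, by (F1). By (F3) and Fubini's theorem, for almost every $\omega$ it has pure point spectrum for almost every $\theta$ and $W>1$. The plane has pure point spectrum for $W>W_0(\omega)$, by (F4). Products of their eigenstates form a complete eigenbasis of Eq. (3). ∎

### E. Phase without localized states

Theorem 1 allows localized and delocalized states to coexist. Close to the self-dual point, the localized states disappear entirely.

**Proposition 2.** *For Diophantine $\omega$, there is a number $w_1<1$ such that $\gamma(E)>0$ for all real $E$ and all $w>w_1$.*

The proof is given in Appendix A. With $W_1=1/w_1$, Lemma 1 shows that $g_\varphi(W)$ has no eigenvalue for $W<W_1$. The convolution argument above and duality then give the following.

**Theorem 2.** *For Diophantine $\omega$, there is a number $W_1>1$ such that, for $1/W_1<W<W_1$ and every $\phi$, neither $H_\phi$ nor $H_\phi^{\rm D}$ has a localized state.*

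The same argument shows that $H_\phi$ has no localized state for any $W<W_1$, and $H^{\rm D}_\phi$ has none for any $W>1/W_1$. This completes the static part of Table I.

## IV. Wave-packet transport and dynamical exponent

We now consider the phase-averaged mean square displacement,

$$
\sigma^2(t)=\Big\langle\sum_{\vec l}|\vec l|^2\,\big|\langle\vec l|e^{-iH_\phi t}|0\rangle\big|^2\Big\rangle_\phi .
$$

The dynamical exponent is defined by $\sigma^2\propto t^{2/z}$.

**Theorem 3.** *Fix $W<\sqrt5$. For almost every $\omega$, there is a constant $c>0$ such that $ct^2\le\sigma^2(t)\le12t^2$ at all large times. Thus $z=1$. The same holds in the dual momentum lattice for $W>1/\sqrt5$, with $t$ replaced by $Wt$.*

*Proof.* The upper bound holds because each velocity component has norm 2. For the lower bound, we keep only the displacement in the plane and pass to the dual chain, following Ref. [28].

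Set $h=h_\theta(1/W)$ and $T=Wt$. Equation (5) and Duhamel's formula give

$$
\sigma^2(t)\ge\sum_{j=1}^2\Big\langle\big\|\partial_{\theta_j}e^{-ihT}|0\rangle\big\|^2\Big\rangle_\theta=T^2\sum_{j=1}^2\Big\langle\big\|J_j(T)|0\rangle\big\|^2\Big\rangle_\theta,
$$

where

$$
J_j(T)=\frac1T\int_0^Te^{iht'}(\partial_{\theta_j}h)e^{-iht'}\,dt' .
$$

Let $I$ be the closure of the interval $I(1/W)$ from Sec. III D. By (F3), the spectrum in $I$ is pure point for almost every $\theta$. Its eigenvalues are simple, with exponentially decaying eigenstates $\psi_\mu$.

As $T\to\infty$, the time average projects $(\partial_{\theta_j}h)\psi_\mu$ onto $\psi_\mu$. Hence $J_j(T)\psi_\mu\to\nu_{\mu,j}\psi_\mu$, where

$$
\nu_{\mu,j}=\langle\psi_\mu|\partial_{\theta_j}h|\psi_\mu\rangle .
$$

Bessel's inequality and Fatou's lemma now give

$$
\liminf_{t\to\infty}\frac{\sigma^2(t)}{t^2}\ge W^2\Big\langle\sum_{E_\mu\in I}|\psi_\mu(0)|^2\,|\vec\nu_\mu|^2\Big\rangle_\theta .\tag{14}
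$$

Without the factor $|\vec\nu_\mu|^2$, the average in Eq. (14) equals $\rho(I)>0$. Appendix B shows that states with $\vec\nu_\mu=0$ carry none of this weight. The right-hand side is therefore positive. The statement in momentum space follows from $H^{\rm D}(W)=WH(1/W)$. ∎

## V. Conclusions

For the frequency matrices in Eq. (2), we have proved that the 3D Aubry-André model has two distinct critical points and an intermediate phase delocalized in both spaces. This is the phase structure inferred numerically in Refs. [5,8]. The bound $W_c\ge\sqrt5$ holds in the infinite lattice and is uniform in the frequencies. It raises the threshold available from Herman's bound, $W_c\ge1$.

The scope of the result is limited in two ways. First, the proof uses the decomposition in Eq. (3), so it does not cover the rotated matrix of Refs. [5–8]. The closeness of $\sqrt5$ to their estimate of $W_c$ should not be read as a prediction for that matrix. Second, we do not determine $W_c$ or $W_1$, and we do not address the critical relations $\chi+d^{(1)}=1$ and $z=3$ studied in Ref. [8].

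The results also separate two features that appear together in the numerics. In Ref. [8], the intermediate phase is ergodic. Here, the Hamiltonian has an additional conserved quantity, and transport is ballistic in both spaces throughout $1/\sqrt5<W<\sqrt5$. The splitting of the self-dual transition therefore does not require quantum ergodicity.

## Appendix A: Positive Lyapunov exponent near the self-dual point

We prove Proposition 2. Write $\theta_1=x+y$, $\theta_2=x-y$, $p=\pi(a+b)$, and $q=\pi(a-b)$. Then

$$
v_n=wc_n(\zeta_n+\zeta_n^{-1}),\qquad c_n=2\cos(y+nq),\qquad\zeta_n=\zeta e^{inp},\qquad\zeta=e^{ix}.
$$

The shift $(x,y)\to(x+p,y+q)$ is Diophantine. We continue $\zeta$ to the circle $|\zeta|=r=e^{-\ell}<1$, and we write $\langle\cdot\rangle$ for the average over $\arg\zeta$ and $y$. Let $T_N$ be the transfer matrix over the sites $1,\dots,N$, and set

$$
\gamma_N(r)=N^{-1}\langle\ln\|T_N\|\rangle .
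$$

The matrix $\zeta^NT_N$ is a polynomial in $\zeta$. By subharmonicity, $\gamma_N(r)-\ell$ is nondecreasing in $r$. Its value at $r=0$ is $\ln w$, because $\langle\ln|c_n|\rangle=0$. For bounded $E$ and $w$ near 1, we thus have

$$
\ell+\ln w\le\gamma_N(r)\le\ell+C,\qquad\gamma(E)\ge\gamma_\infty(r)-\ell.\tag{A1}
$$

We will show that $\gamma_\infty(r)>\ell$ at $w=1$ when $r$ is small.

### 1. Rate of convergence

We use two standard tools.

The first is the large deviation theorem [22,26]. There are $\tau\in(0,1/2]$ and $N_0$, depending only on $\omega$, such that for $N\ge N_0$ and small $r$,

$$
{\rm Prob}\Big\{\big|N^{-1}\ln\|T_N\|-\gamma_N(r)\big|>2\ell N^{-\tau}\Big\}<e^{-N^\tau}.\tag{A2}
$$

The theorem is applied to $(2\ell N)^{-1}\ln\|T_N\|$. This function is plurisubharmonic and lies in $[0,1]$ on a fixed complex neighborhood of the torus, and it changes by $O(1/N)$ under the shift. The constants are therefore independent of $r$.

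The second is the avalanche principle [26]. Let $A_1,\dots,A_n$ be unimodular $2\times2$ matrices with $\|A_j\|\ge\mu>n$ and $\|A_{j+1}A_j\|>\mu^{-1/2}\|A_{j+1}\|\|A_j\|$. Then

$$
\Big|\ln\|A_n\cdots A_1\|+\sum_{j=2}^{n-1}\ln\|A_j\|-\sum_{j=1}^{n-1}\ln\|A_{j+1}A_j\|\Big|\le\frac{Cn}{\mu}.
$$

Apply it to $n$ consecutive blocks of length $N$, with $N\le n\le4N$ and $\mu=e^{N\ell/2}$. For large $\ell$ and $N$, Eqs. (A1) and (A2) verify its hypotheses outside a set of probability $2ne^{-N^\tau}$. Averaging gives

$$
\gamma_{nN}=2\gamma_{2N}-\gamma_N+O(\ell/n).
$$

Comparing $n$ with $2n$, for $n=N$ or $n=2N$, shows that $\gamma_{N'}-\gamma_{2N'}=O(\ell/\sqrt{N'})$ for every large power of two $N'$. Summing over dyadic scales, we obtain

$$
\gamma_\infty(r)\ge\gamma_N(r)-C\ell N^{-1/2}\tag{A3}
$$

for large powers of two $N$. The bound is locally uniform in $(E,w)$.

### 2. Contribution of the resonant sites

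Set $w=1$ and fix $E$. We choose the remaining parameters in the following order.

1. Take an integer $A\ge3/\tau$, and put $K=2A+6$.
2. Take $\epsilon<1$ so small that $|c_n|<\epsilon$ implies $|c_{n+j}|\ge\epsilon$ for $0<|j|\le2K$. This is possible because $q/\pi$ is irrational.
3. Take $r$ small, and let $N$ be the power of two in $[r^{-A},2r^{-A})$.

Constants below may depend on $E$, $\omega$, $K$, and $\epsilon$, but not on $r$.

Multiply row $n$ of the restricted matrix $h_{[1,N]}-E$ by $\zeta_n$, and call the result $D$. Row $n$ of $D$ has the diagonal entry $c_n(1+\zeta_n^2)-E\zeta_n$ and the off-diagonal entries $\zeta_n$. The determinant of $h_{[1,N]}-E$ is, up to a sign, an entry of $T_N$. Hence

$$
N^{-1}\ln\|T_N\|-\ell\ge N^{-1}\ln|\det D|.\tag{A4}
$$

Call a site resonant if $|c_n|<\epsilon$. The restriction $D'$ of $D$ to the nonresonant sites equals ${\rm diag}(c_n)+O(|\zeta|)$, so it is invertible for $|\zeta|\le r$. Thus $\det D=\det D'\det F$, where $F$ is the Schur complement on the resonant sites.

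For a resonant site $n$, let $f_n$ be the scalar Schur complement computed in the window $[n-K,n+K]\cap[1,N]$. Each hop in the Neumann series costs a factor $O(r)$, and resonant sites are more than $2K$ apart. Therefore

$$
F={\rm diag}(f_n)+O(r^K)\tag{A5}
$$

in norm. The function $f_n$ is holomorphic in $|\zeta|\le r$, with $f_n(0)=c_n$. For $1<n<N$,

$$
f_n=c_n(1+\zeta_n^2)-E\zeta_n-\zeta_n^2\Big(\frac{e^{ip}}{c_{n+1}}+\frac{e^{-ip}}{c_{n-1}}\Big)+O(r^3).\tag{A6}
$$

Now consider

$$
X=\frac1N\Big(\ln|\det D'|+\sum_{n\ \rm resonant}\ln|f_n|\Big),
$$

which is bounded above by a constant. By Jensen's formula, the average of $\ln|\det D'|$ over $\arg\zeta$ is the sum of $\ln|c_n|$ over the nonresonant sites. The average of each $\ln|f_n|$ is at least $\ln|c_n|$. These terms alone give $\langle X\rangle\ge0$.

There is an additional gain from the sites with $1<n<N$ and $|c_n|<cr^2$, where $c>0$ is a small constant. At such a site, $|f_n|\ge2|c_n|$ on the whole circle $|\zeta|=r$:

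- If $E\ne0$, Eq. (A6) gives $|f_n|\ge|E|r/2$.
- If $E=0$, use $c_{n\pm1}=c_n\cos q\mp2\sin(y+nq)\sin q$. The bracket multiplying $\zeta_n^2$ in Eq. (A6) then has modulus $|\sin p/\sin q|+O(r^2)$. This is bounded away from zero because $a+b\notin\mathbb Z$.

Each such site contributes at least $\ln2$, and the condition $|c_n|<cr^2$ has probability of order $r^2$. Hence $\langle X\rangle\ge c_1r^2$ with $c_1>0$. Since $X$ is bounded above, there is $c_2>0$ such that

$$
{\rm Prob}\{X\ge c_1r^2/2\}\ge c_2r^2.\tag{A7}
$$

On each of the two arcs where $|c_n|<\epsilon$, we have $|\partial_y{\rm Re}f_n|\ge1$. The probability that some resonant site has $|f_n|<r^{K/2}$ is therefore $O(Nr^{K/2})=O(r^3)$. Outside this event, Eq. (A5) gives

$$
N^{-1}\ln|\det D|\ge X-O(r^{K/2}).
$$

Combining this with Eqs. (A4) and (A7), we find $N^{-1}\ln\|T_N\|\ge\ell+c_1r^2/3$ with probability at least $c_2r^2/2$. This exceeds the exceptional probability in Eq. (A2). Since $N^{-1/2}\le N^{-\tau}\le r^3$, we conclude that, for small $r$,

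$$
\gamma_N(r)-C\ell N^{-1/2}-\ell\ \ge\ \frac{c_1r^2}{3}-C'r^3\ln\frac1r\ >\ 0.\tag{A8}
$$

### 3. Extension to an interval of couplings

Fix $r$ and $N$ as above. The left-hand side of Eq. (A8) is continuous in $(E,w)$. By Eqs. (A1) and (A3), it follows that $\gamma>0$ in a neighborhood of $(E,1)$.

Finitely many such neighborhoods cover $[-6,6]\times\{1\}$. For $w\le1$, energies with $|E|>6$ lie outside the spectrum, where $\gamma>0$. For $w>1$, positivity follows from (F1). This proves Proposition 2. ∎

## Appendix B: States with vanishing velocity

Let $\omega$ be Diophantine, and let $\gamma>0$ on the compact interval $I$. Consider the energies in $I$ at which some $h_\theta$ has an exponentially decaying eigenstate with $\vec\nu=0$. We show that they lie in a set of zero $\rho$ measure. The argument is a quantitative version of Sard's theorem, in the spirit of Ref. [29].

By taking a countable union, it suffices to consider real normalized eigenstates with $|\psi_n|\le C_0e^{-\beta|n|}$, for fixed $C_0$ and $\beta>0$.

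A solution $u$ of $h_\theta u=Eu$ is determined by the seven numbers

$$
(\cos\theta_1,\ \sin\theta_1,\ \cos\theta_2,\ \sin\theta_2,\ E,\ u_0,\ u_1).
$$

Each $u_n$ is a polynomial in them, of degree $O(1+|n|)$. For large $N$, put $\delta=Ce^{-\beta N}$. Let $S$ be the set of these data for which $E\in I$ and

$$
\frac12\le\sum_{|n|\le N}u_n^2\le1,\qquad|u_{\pm N}|,\ |u_{\pm(N+1)}|\le\delta,\qquad\Big|\sum_{|n|\le N}(\partial_{\theta_j}v_n)u_n^2\Big|\le\delta\quad(j=1,2).
$$

For a suitable $C$, the set $S$ contains the data of all the eigenstates under consideration.

The set $S$ is defined by a bounded number of polynomial conditions of degree $O(N)$. For a fixed number of variables, cylindrical decomposition has complexity polynomial in the degree [30]. Consequently, for some constant $A$:

- The projection $\Pi$ of $S$ onto the energy axis consists of at most $N^A$ intervals and points.
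- We can choose a point of $S$ over each $E\in\Pi$ such that, on each of these intervals, the seven coordinates and the four boundary values $u_{\pm N},u_{\pm(N+1)}$ are smooth and monotone in $E$.

Differentiate the eigenvalue equation along this choice, multiply by $u_n$, and sum over $|n|\le N$. With primes denoting $d/dE$,

$$
\sum_{|n|\le N}u_n^2=\sum_j\theta_j'\sum_{|n|\le N}(\partial_{\theta_j}v_n)u_n^2+\sum_\pm\big(u_{\pm N}u'_{\pm(N+1)}-u_{\pm(N+1)}u'_{\pm N}\big).
$$

The left-hand side is at least $1/2$. Each term on the right is at most $\delta$ times the modulus of the derivative of a function whose total variation is $O(N^A)$. Integration over $\Pi$ gives

$$
|\Pi|\le CN^Ae^{-\beta N}.
$$

By (F5), it follows that

$$
\rho(\Pi)\le CN^A\exp\big[-(\beta N/2)^\kappa\big],
$$

which tends to zero as $N\to\infty$. The energies under consideration lie in $\Pi$ for every large $N$, so they lie in a set of zero $\rho$ measure. ∎
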